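\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,natbib,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\ave}{ave}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{Optimal robust dispersion estimation from discretely sampled functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax rate for estimating the scatter function of an elliptical random field on a bounded domain of $\R^d$ from noisy point measurements. No moments are required of the fields or of the errors. The radial law and the symmetric error law are unknown, the errors may vary in distribution with the subject and the location, and each measurement may be corrupted with probability $\epsilon$. For $n$ fields of smoothness $r$, each measured at $m\ge4$ random points, the minimax squared error is of order $n^{-1}+(nm)^{-2r/(2r+d)}+\epsilon^2$. On a common grid with fill distance $h$, the middle term becomes $h^{2r}$. These are also the optimal rates for Gaussian data. They are attained, with finite-sample exponential deviation bounds, by a tensor thin-plate spline estimator computed through convex programs, and they carry over to the principal components. Four measurements per field is the exact threshold in this model. With two, no estimator is uniformly consistent. With three, the minimax risk is at least of order $(\log\log n)^{-2}$, although the optimal rate is restored if the pointwise scatter is bounded away from zero.
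\end{abstract}

\section{Introduction}

Most procedures of functional data analysis start from a centre and a measure of dispersion. Dispersion determines the principal components, on which dimension reduction and functional regression rest. In practice both have to be recovered from measurements
\begin{equation}\label{eq:model}
Y_{ij}=X_i(T_{ij})+\zeta_{ij},\qquad (j=1,\dots,m;\ i=1,\dots,n),
\end{equation}
where the $X_i$ are random fields on $\I\subset\R^d$, the $T_{ij}$ are sampling points and the $\zeta_{ij}$ are errors.

The centre can be estimated robustly at no cost in rate. \citet{CY11} found the minimax rates for the mean, \citet{KV23} attained them with M-type smoothing splines, and \citet{KNC26} treated multidimensional domains with thin-plate splines. The last authors single out robust estimation of dispersion as the most immediate open problem, and they also ask for a non-asymptotic theory.

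Optimal theory for dispersion has so far relied on moments. For paths of Sobolev smoothness $r$, \citet{CY10} and, on multidimensional domains, \citet{WWZ22} showed that the covariance can be estimated at the rate of the mean, up to logarithms. \citet{CH26} recently removed the logarithm for bounded observations on an interval; see \citet{GS26} and \citet{YY26} for other smoothness classes. These methods use the fact that a product of two centred measurements is unbiased for the covariance, so that $m=2$ suffices.

Classical robust principal components require complete trajectories \citep{L99,G08,B11}. For sparse data, \citet{G09} fits a reduced-rank $t$ model, and \citet{BS21} exploit the linearity of conditional locations in elliptical distributions. We know of no nonparametric rates for either method. The Kendall-type estimator of \citet{Z21} has an error bound that vanishes only if $m\to\infty$. \citet{SY23} obtain rates from sparse to dense designs, but for a newly defined robust covariance with its own principal components. The underlying difficulty is that bounded transformations change the target. Even for Gaussian data, the product of the signs of two residuals estimates a multiple of the arcsine of a correlation attenuated by noise. When the laws of the field and the errors are unknown, so is the distortion.

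We solve the problem for elliptical fields, the standard model in which principal components are defined without moments \citep{BST14}. There are three main results.
\begin{enumerate}
\item We construct a bounded estimating function of four measurements that identifies the scatter function exactly, whatever the radial law and the symmetric error law (Theorem~\ref{thm:id}).
\item We turn it into a tensor thin-plate spline estimator with non-asymptotic error bounds in fixed and random designs, under casewise and cellwise contamination (Theorems~\ref{thm:fixed} and~\ref{thm:random}). The bounds are minimax optimal, with no logarithmic gap and no restriction on the relative size of $n$ and $m$ (Theorem~\ref{thm:lower}).
\item We show that four measurements are necessary in this generality, and give a condition under which three suffice (Theorem~\ref{thm:few}).
\end{enumerate}

\paragraph{Notation.} The domain $\I$ is open, bounded and connected, with Lipschitz boundary and unit volume. The integer $r$ satisfies $2r>d$. We write $\|\cdot\|$ for the $L_2$ norm on any power of $\I$, $|\cdot|$ for the Euclidean or Frobenius norm, and $\langle\cdot,\cdot\rangle$ for the corresponding inner products. The Sobolev space $\Hs=\Hs^r(\I)$ carries any fixed Hilbert norm equivalent to the usual one, scaled so that $\|f\|\le\|f\|_\Hs$. The norm of each tensor power of $\Hs$ is also denoted by $\|\cdot\|_\Hs$, and it dominates a multiple of the supremum norm.

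A symmetric kernel $\Gamma\in\Hs\otimes\Hs$ is regarded as a Hilbert--Schmidt operator on $\Hs$, and \emph{traces and powers refer to this operator}. Thus a nonnegative definite kernel $\Gamma=\sum_kg_k\otimes g_k$, written $\Gamma\succeq0$, has $\tr\Gamma=\sum_k\|g_k\|_\Hs^2$. This is the expected squared Sobolev norm of a centred field with covariance $\Gamma$. We put $\Gamma^\circ=\Gamma/\|\Gamma\|$. Positive constants $c,C$ may change between appearances. They depend only on $\I$, $\Hs$ and the numbers $R,\kappa,\gamma$ introduced below.

\section{Thin-Plate Splines for Functional Dispersion Estimation}

\subsection{The Model and a Four-Point Estimating Function}

We observe the sampling points $\mathbf T_i=(T_{i1},\dots,T_{im})$ and possibly corrupted versions $\widetilde Y_{ij}$ of \eqref{eq:model}. Each subject has an unobserved variable $Z_i$ that governs the tails of its field and of its errors. Fix $R\ge1$ and $\kappa\in(0,1)$.
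\begin{enumerate}[label=(A\arabic*)]
\item The location $\mu_0$ and the scatter $\Gamma_0\succeq0$ satisfy $\|\mu_0\|_\Hs^2\le R$, $\tr\Gamma_0\le R$ and $\|\Gamma_0\|=1$.
\item The pairs $(Z_i,X_i)$ are i.i.d.\ and independent of the sampling points. Given $Z_i=z$, the field is elliptical: there is a real random variable $\xi_z$ such that, for all finite linear combinations,
\[
\sum_ka_k\{X_i(t_k)-\mu_0(t_k)\}\ \overset{d}{=}\ \Big\{\sum_{k,l}a_ka_l\Gamma_0(t_k,t_l)\Big\}^{1/2}\xi_z .
\]
\item Given $(Z_i,X_i,\mathbf T_i)$, the errors $\zeta_{ij}$ are independent, with laws $Q_{Z_i,T_{ij}}$ symmetric about zero.
\item With probability at least $\kappa$, $Z_i$ takes a value $z$ for which
\[
\Pb(\kappa\le|\xi_z|\le1/\kappa)\ge\kappa\qquad\text{and}\qquad\inf_{t\in\I}Q_{z,t}([-1/\kappa,1/\kappa])\ge\kappa .
\]
\item The variables of different subjects, including the $\widetilde Y_{ij}$, are independent, and $\Pb(\widetilde Y_{ij}\ne Y_{ij}\mid\mathbf T_i)\le\epsilon$ for all $i,j$.
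\end{enumerate}

The normalisation in (A1) is needed because a constant factor can be moved from $\Gamma_0$ to $\xi_z$. If the field has a covariance, it is a multiple of $\Gamma_0$. Assumptions (A2) and (A3) cover $X_i=\mu_0+S_iG_i$, with $G_i$ Gaussian and $S_i$ an arbitrary independent scale, and hence $t$ and Cauchy fields. The errors may be absent, discrete, heavy-tailed, heteroscedastic or proportional to $S_i$. Assumption (A4) holds for some $\kappa$ whenever the field is not almost surely equal to $\mu_0$ and each family $\{Q_{z,t}\}_{t\in\I}$ is tight. Assumption (A5) covers outlying trajectories as well as the cellwise outliers of \citet{A09}. The corrupted values may depend arbitrarily on the subject's data.

For $\bt=(t_1,\dots,t_4)\in\I^4$, a function $f$ and a kernel $\Gamma$, write
\[
f[\bt]=(f(t_1),\dots,f(t_4))^\top,\qquad
\Gamma[\bt]=\begin{pmatrix}\Gamma(t_1,t_3)&\Gamma(t_1,t_4)\\ \Gamma(t_2,t_3)&\Gamma(t_2,t_4)\end{pmatrix}.
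\]
Let $\be=(e_1,\dots,e_4)^\top$ collect the uncorrupted residuals $Y_{ij}-\mu_0(T_{ij})$ of four measurements of one subject, taken at $\bt$. For $a,b\in\R^2$, the combinations $a_1e_1+a_2e_2$ and $b_1e_3+b_2e_4$ share no measurement error, and their signal parts have scatter $a^\top\Gamma_0[\bt]b$. Bounded monotone odd transformations distort the size of this association, but we shall see that they preserve its sign. We therefore test a candidate scatter on the pairs $(a,b)$ for which it predicts no association.

Let $\psi=\tanh$, $\mathbf J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\mathcal A=\{(1,0)^\top,(0,1)^\top,(1,1)^\top\}$. For $M\in\R^{2\times2}$, define
\begin{equation}\label{eq:score}
v(M,\be)=\sum_{(a,b)}\psi(a_1e_1+a_2e_2)\,\psi(b_1e_3+b_2e_4)\,ab^\top ,
\end{equation}
where the sum runs over the six pairs $(u,\mathbf JM^\top u)$ and $(\mathbf JMu,u)$ with $u\in\mathcal A$. Each pair has $a^\top Mb=0$, so
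\begin{equation}\label{eq:orth}
\langle v(M,\be),M\rangle=0\qquad\text{for all }M\text{ and }\be .
\end{equation}

\begin{theorem}\label{thm:id}
Assume (A1)--(A4), and take expectations given the sampling points. Then $\E\,v(\Gamma_0[\bt],\be)=0$. For every $b_0$ there is a $c>0$ such that every kernel $\Gamma\succeq0$ with $\|\Gamma\|=1$ and $\sup|\Gamma|\le b_0$ satisfies
\[
\E\langle v(\Gamma[\bt],\be),(\Gamma_0-\Gamma)[\bt]\rangle\ge cD(\bt)^2\qquad\text{and}\qquad\|D\|\ge\|\Gamma-\Gamma_0\|,
\]
where $D(\bt)=\Gamma_0(t_1,t_3)\Gamma(t_2,t_4)-\Gamma_0(t_2,t_4)\Gamma(t_1,t_3)$.
\end{theorem}

Thus the expected score points towards $\Gamma_0$ from every candidate, however distant. The construction draws on the sign identities of elliptical distributions \citep{LMS03} and on the classical use of instrumental variables and tetrad differences to remove measurement error.

\subsection{The Proposed Estimators}

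Choose deterministic knots in $\I$, let $\V$ be spanned by the sections of the reproducing kernel of $\Hs$ at these knots, and let $P_\V$ be the orthogonal projection of $\Hs$ onto $\V$. This projection interpolates at the knots. When $\Hs$ carries the thin-plate norm, built from the Beppo Levi seminorm and a fixed unisolvent subset of the knots, $\V$ is the space of natural thin-plate splines. We require
\begin{equation}\label{eq:approx}
\|f-P_\V f\|\le\|f\|_\Hs/(4Rn)\qquad(f\in\Hs).
\end{equation}
The interpolation error is of the order of the $r$th power of the fill distance \citep{D78}, so $Cn^{d/r}$ knots suffice. In a fixed design we add the sampling points to the knots. The parameter sets are
\[
\mathcal M=\{f\in\V:\|f\|_\Hs^2\le R\},\qquad
\mathcal K=\Big\{H\in\V\otimes\V:H\succeq0,\ \tr H\le R,\ \int_\I H(t,t)\dd t\ge\tfrac12\Big\}.
\]

The subjects are processed one at a time. Section~\ref{sec:3} specifies a collection of quadruples of measurements for each subject, and $\ave$ denotes the average over this collection. Given current values $\mu_i$ and $\Gamma_i$, let $\widehat\be$ collect the four residuals $\widetilde Y_{ij}-\mu_i(T_{ij})$ of a quadruple located at $\bt$. Subject $i$ contributes the linear functionals
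\[
L_i^\mu(f)=\ave\sum_{k=1}^4\psi(\widehat e_k)f(t_k),\qquad
L_i^\Gamma(H)=\ave\,\langle v(\Gamma_i^\circ[\bt],\widehat\be),H[\bt]\rangle .
\]
For tuning parameters $\lambda,\gamma>0$ and $i=0,1,\dots,n$, set
\begin{align}
\mu_{i+1}&=\argmin_{f\in\mathcal M}\Big[\sum_{l=1}^il\big\{\gamma\|f-\mu_l\|^2-L_l^\mu(f)\big\}+n^2\lambda\|f\|_\Hs^2\Big],\label{eq:mu}\\
\Gamma_{i+1}&=\argmin_{H\in\mathcal K}\Big[\sum_{l=1}^il\big\{\gamma\|H-\Gamma_l^\circ\|^2-L_l^\Gamma(H)\big\}+\tfrac23n^2\lambda\tr H^{3/2}\Big].\label{eq:Gamma}
\end{align}
The objectives are strictly convex, and the sets are compact, convex and, under (A1), nonempty. The minimisers are therefore unique and depend continuously on the data. Our estimators are
\[
\widehat\mu_n=\frac2{n(n+1)}\sum_{i=1}^ni\mu_i,\qquad\widehat\Gamma_n=\frac2{n(n+1)}\sum_{i=1}^ni\Gamma_i^\circ .
\]
In particular, $\widehat\Gamma_n$ is nonnegative definite.

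The sequential form has a statistical purpose. For very large residuals, $v(M,\be)$ is nearly discontinuous in $M$, and scoring each subject at a candidate built from earlier subjects prevents overfitting to such residuals. The recursion is a follow-the-regularised-leader scheme \citep{M17}, with the linear weights of \citet{LSB12}. Combining a regret bound with queries near the current decision boundary is an idea from the active learning of halfspaces \citep{ZL21}. Spectral penalties for covariance functions are due to \citet{WZ19}. The exponent $3/2$ is what allows us to avoid a logarithmic loss.

\section{Non-Asymptotic Properties}\label{sec:3}

\subsection{Fixed Design}

Suppose that all subjects share deterministic sampling points $T_1,\dots,T_m$, with fill distance $h=\sup_{t\in\I}\min_j|t-T_j|$. We assume $h\le h_0$ for a small constant $h_0$, since the bound below has no content otherwise. No quasi-uniformity is needed.

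Take a maximal $21h$-separated set of centres in $\I$. By connectedness, $\I$ contains points at distances $0,3h,6h,9h$ from each centre. Choose a sampling point within $h$ of each of these four points, and put them in classes $\mathcal T_1,\dots,\mathcal T_4$, respectively. The classes are disjoint, and each has separation at least $h$ and fill distance at most $31h$. We use all quadruples in $\mathcal T_1\times\dots\times\mathcal T_4$.

\begin{theorem}\label{thm:fixed}
Assume (A1)--(A5) and let $\lambda=n^{-1}+h^{2r}$. There is a $\gamma_0>0$, depending only on $\I,\Hs,R,\kappa$, such that for each $\gamma\in(0,\gamma_0]$, all $n\ge1$ and all $x>0$, with probability at least $1-2e^{-x}$,
\[
\|\widehat\Gamma_n-\Gamma_0\|^2+\|\widehat\mu_n-\mu_0\|^2\le C\Big(\frac{1+x}n+h^{2r}+\epsilon^2\Big).
\]
\end{theorem}

\subsection{Random Design}

We now make the following assumption on the sampling points.
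\begin{enumerate}[label=(B\arabic*)]
\item The $T_{ij}$ are i.i.d.\ with a density on $\I$ taking values in $[\kappa,1/\kappa]$.
\end{enumerate}
The density need not be known or smooth. From each subject we form $\lfloor m/4\rfloor$ disjoint quadruples, in the order of the index $j$.

\begin{theorem}\label{thm:random}
Assume (A1)--(A5), (B1) and $m\ge4$, and let $\lambda=n^{-1}+(nm)^{-2r/(2r+d)}$. There is a $\gamma_0>0$, depending only on $\I,\Hs,R,\kappa$, such that for each $\gamma\in(0,\gamma_0]$, all $n\ge1$ and all $x>0$, with probability at least $1-2e^{-x}$,
\[
\|\widehat\Gamma_n-\Gamma_0\|^2+\|\widehat\mu_n-\mu_0\|^2\le C\Big(\frac{1+x}n+(nm)^{-2r/(2r+d)}+\epsilon^2\Big).
\]
\end{theorem}

Although $\Gamma_0$ is a function of $2d$ variables, it is estimated at the rate of a mean function of $d$ variables. Without contamination, the rate is parametric once $m$ is of order $n^{d/(2r)}$. The estimator does not use $\epsilon$. Unequal numbers $m_i\ge4$ of measurements are also covered, with their harmonic mean $\bar m$ in place of $m$. Indeed, at least half of the subjects have $m_i\ge\bar m/2$, and the theorem applies to the first $\max(4,\lceil\bar m/2\rceil)$ measurements of these subjects.

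Let $(\tau_k,u_k)$ and $(\widehat\tau_k,\widehat u_k)$ be the ordered eigenvalues and unit eigenfunctions of $\Gamma_0$ and $\widehat\Gamma_n$ as integral operators on $L_2(\I)$. Put $\mathrm{gap}_k=\inf_{l\ne k}|\tau_l-\tau_k|$. Lemmas 4.2 and 4.3 of \citet{B00} give $|\widehat\tau_k-\tau_k|\le\|\widehat\Gamma_n-\Gamma_0\|$ and $\mathrm{gap}_k\min_\pm\|\widehat u_k\pm u_k\|\le2\sqrt2\|\widehat\Gamma_n-\Gamma_0\|$. This yields a guarantee for robust principal component analysis.

\begin{cor}
In the setting of Theorem~\ref{thm:fixed} or~\ref{thm:random}, with probability at least $1-2e^{-x}$, simultaneously for all $k$,
\[
|\widehat\tau_k-\tau_k|^2+\mathrm{gap}_k^2\min_\pm\|\widehat u_k\pm u_k\|^2\le C(\lambda+\epsilon^2+x/n).
\]
\end{cor}

\subsection{Optimality and the Number of Measurements}

For a given design, let $\mathfrak R=\inf_{\widehat\Gamma}\sup\E\|\widehat\Gamma-\Gamma_0\|^2$. The infimum is over all estimators, and the supremum is over all distributions satisfying (A1)--(A5). In this subsection $R$ is sufficiently large and $\kappa$ sufficiently small, in terms of $\I$ and $\Hs$ only.

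\begin{theorem}\label{thm:lower}
In the setting of Theorem~\ref{thm:fixed} or~\ref{thm:random}, with the corresponding $\lambda$ and any $\epsilon\in[0,1]$,
\[
c(\lambda+\epsilon^2)\le\mathfrak R\le C(\lambda+\epsilon^2).
\]
The lower bound holds for every $m\ge1$. It already holds for centred Gaussian fields of rank at most two with standard normal errors, $\inf_t\Gamma_0(t,t)\ge\kappa$ and $\mathrm{gap}_1\ge1/2$. Over this subclass it also holds for estimating $u_1$ under the loss $\min_\pm\|\widehat u_1\pm u_1\|^2$.
\end{theorem}

Heavy tails and unknown laws therefore leave the Gaussian rate unchanged. They do, however, raise the number of measurements needed per subject.

\begin{theorem}\label{thm:few}
Assume (B1).
\begin{enumerate}[label=(\alph*)]
\item If $m=2$ and $\epsilon=0$, then $\mathfrak R\ge c$ for all $n$. This remains true if $\Gamma_0$ is known to have rank one and to satisfy $\inf_t\Gamma_0(t,t)\ge\kappa$.
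\item If $m=3$ and $\epsilon=0$, then $\mathfrak R\ge c(\log\log n)^{-2}$ for all $n\ge3$.
\item If $m=3$ and the model is restricted by $\inf_t\Gamma_0(t,t)\ge\kappa$, then a three-point version of the estimator satisfies the bound of Theorem~\ref{thm:random}, and is thus minimax rate optimal.
\end{enumerate}
\end{theorem}

The examples for (a) and (b) use very noisy measurements whose occurrence depends on the subject's scale and on the location. These hide the size of the association between two measurements. The three-point score recovers the ratios $\Gamma_0(s,t)/\Gamma_0(s,t')$, which is enough under the condition in (c). A fourth point makes it possible to compare uncorrelated parts of the domain.

\section{Computation and Smoothing Parameter Selection}

Take an $\Hs$-orthonormal basis $b_1,\dots,b_p$ of $\V$, with $L_2$ Gram matrix $\mathbf G$. For $H=\sum_{j,k}\Theta_{jk}b_j\otimes b_k$ with $\Theta\succeq0$,
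\[
\tr H=\tr\Theta,\qquad\tr H^{3/2}=\tr\Theta^{3/2},\qquad\|H\|^2=\tr(\Theta\mathbf G\Theta\mathbf G),\qquad\int_\I H(t,t)\dd t=\tr(\Theta\mathbf G).
\]
Hence \eqref{eq:Gamma} is a convex program over $p\times p$ positive semidefinite matrices with two linear constraints, and \eqref{eq:mu} is a quadratic program on a ball. Here $p\le Cn^{d/r}$ in the random design and $p\le Cn^{d/r}+m$ in the fixed design. Earlier subjects enter only through running sums, so one pass through the data suffices. The smoothing parameter $\lambda$ is explicit given $r$, while $R$ and $\gamma$ require bounds on the constants in (A1), (A4) and (B1).

\section{Discussion}

From four measurements per field, the scatter and the leading principal components of heavy-tailed elliptical fields can be estimated at the rates available for Gaussian data. Our results are theoretical, and we have not optimised the constants or studied numerical performance. Data-driven tuning remains to be developed, as do extensions to asymmetric errors and non-elliptical fields. The negative parts of Theorem~\ref{thm:few} use error laws that depend on the subject, so they leave open what two measurements can achieve when the errors are i.i.d.\ and independent of the fields. We also do not know whether the bound in part (b) is sharp.

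\appendix
\section{Appendix: Proofs}

Put $\alpha=r/d>1/2$. We use three known facts about $\Hs$.
\begin{enumerate}[label=(F\arabic*)]
\item There is an orthonormal basis $\{\phi_j\}$ of $L_2(\I)$ that is orthogonal and complete in $\Hs$, with $\sigma_j=\|\phi_j\|_\Hs^2$ nondecreasing and $cj^{2\alpha}\le\sigma_j\le Cj^{2\alpha}$ \citep[Proposition 4]{KNC26}. By the min--max principle, the order of $\sigma_j$ is the same for all equivalent norms.
\item For $s\in(0,1]$, $\sup|f|^2\le Cs^{-1/(2\alpha)}(\|f\|^2+s\|f\|_\Hs^2)$. This is Agmon's inequality; see \citet[Proposition 3]{KNC26}. By the Sobolev embedding, the unit ball of $\Hs$ is also uniformly equicontinuous.
\item If a finite set $\mathcal T\subset\I$ has separation at least $h$ and fill distance at most $31h$, with $h\le h_0$, then each of $\|f\|^2$ and $\ave_{t\in\mathcal T}f(t)^2$ is at most $C$ times the other plus $Ch^{2r}\|f\|_\Hs^2$ \citep[Theorems 3.3 and 3.4]{U88}.
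\end{enumerate}
Applying (F2) to $f=\sum_{j\le k}\phi_j(t)\phi_j$ with $s=k^{-2\alpha}$ gives $\sum_{j\le k}\phi_j(t)^2\le Ck$. Summing over dyadic blocks, we obtain
\begin{equation}\label{eq:chris}
\sup_t\sum_jj^{-a}\phi_j(t)^2<\infty\qquad\text{for every }a>1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Constants in this proof may depend on $b_0$. Fix $a,b$ with $|a|,|b|\le C$ and let $\varsigma=a^\top\Gamma_0[\bt]b$. We first show that $g=\E\{\psi(a_1e_1+a_2e_2)\psi(b_1e_3+b_2e_4)\}$ satisfies
\begin{equation}\label{eq:link}
g=0\ \text{ if }\varsigma=0,\qquad\text{and}\qquad\varsigma g\ge c\varsigma^2 .
\end{equation}
Condition on $Z_i=z$. Let $U,V$ be the signal parts of the two combinations, with scatters $s_U^2,s_V^2\le C$. Averaging over the four errors $\zeta_1,\dots,\zeta_4$, define
\[
\Psi_1(y)=\E\,\psi(y+a_1\zeta_1+a_2\zeta_2),\qquad\Psi_2(y)=\E\,\psi(y+b_1\zeta_3+b_2\zeta_4).
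\]
By (A3), these functions are odd and increasing, and the conditional version of $g$ is $g_z=\E\{\Psi_1(U)\Psi_2(V)\}$.

If $s_U=0$, then $\varsigma=g_z=0$. Otherwise write $V=\vartheta U+W$ with $\vartheta=\varsigma/s_U^2$. The scatter of $W$ is $s_W^2=s_V^2-\vartheta^2s_U^2$. By (A2), $yU+y'W$ has the law of $(y^2s_U^2+y'^2s_W^2)^{1/2}\xi_z$ for all $y,y'$. Hence $(U,W)$ and $(U,-W)$ have the same law, and
\begin{equation}\label{eq:reflect}
g_z=\tfrac12\E\big[\Psi_1(U)\{\Psi_2(W+\vartheta U)-\Psi_2(W-\vartheta U)\}\big].
\end{equation}
The integrand vanishes if $\varsigma=0$, and its product with $\varsigma$ is always nonnegative.

Now let $z$ be as in (A4), and consider the event
\[
\kappa s_U\le|U|\le s_U/\kappa,\qquad|W|\le2s_W/\kappa^2 .
\]
It has probability at least $\kappa/2$. This is immediate if $s_W=0$. Otherwise $(U/s_U,W/s_W)$ is rotation invariant, and the probability that the first condition holds and the second fails is at most $\Pb\{|U/s_U|<\kappa|W/s_W|/2\}\le\kappa/\pi$. On this event, $U$, $W$ and $\vartheta U$ are bounded by a constant. By (A4), $\Psi_1'$ and $\Psi_2'$ are at least $c$ on the resulting bounded interval. There, $\varsigma$ times the integrand in \eqref{eq:reflect} is at least $c\varsigma\vartheta U^2\ge c\kappa^2\varsigma^2$. Averaging over $z$ proves \eqref{eq:link}, and with it the first assertion.

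Write $M=\Gamma[\bt]=(x_{jk})$ and $M_0=\Gamma_0[\bt]=(y_{jk})$. By \eqref{eq:orth} and \eqref{eq:link},
\[
\E\langle v(M,\be),M_0-M\rangle\ge c\sum_{u\in\mathcal A}\big\{(u^\top M_0\mathbf JM^\top u)^2+(u^\top M_0^\top\mathbf JMu)^2\big\}.
\]
The coefficients of $u_1u_2$ in the two quadratic forms are $D\pm(y_{21}x_{12}-y_{12}x_{21})$, where $D=y_{11}x_{22}-y_{22}x_{11}$. Each coefficient is the value of its form at $(1,1)$ minus the values at $(1,0)$ and $(0,1)$. Thus $2D$ is a signed sum of the six values, and their squares sum to at least $2D^2/3$. Finally, $\langle\Gamma,\Gamma_0\rangle\in[0,1]$ because both kernels are nonnegative definite with unit norm. Therefore
\[
\|D\|^2=2(1-\langle\Gamma,\Gamma_0\rangle^2)\ge2(1-\langle\Gamma,\Gamma_0\rangle)=\|\Gamma-\Gamma_0\|^2.\qedhere
\]
\end{proof}

We prove Theorems~\ref{thm:fixed} and~\ref{thm:random} together, after some preparation and four lemmas. For $H\in\mathcal K$, let $H_{jj}=\langle H,\phi_j\otimes\phi_j\rangle\ge0$. Since $\sum_j\sigma_jH_{jj}=\tr H\le R$,
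\[
\tfrac12\le\int_\I H(t,t)\dd t=\sum_jH_{jj}\le\sqrt k\,\|H\|+R/\sigma_{k+1}.
\]
Choosing $k$ with $\sigma_{k+1}\ge4R$ shows that $\|H\|\ge c$. Hence $H^\circ$ is bounded in trace, in $\|\cdot\|_\Hs$ and in supremum norm, uniformly over $\mathcal K$.

Write $\Gamma_0=\sum_kg_k\otimes g_k$, and put $\Gamma_*=\sum_kP_\V g_k\otimes P_\V g_k$ and $\mu_*=P_\V\mu_0\in\mathcal M$. By \eqref{eq:approx}, both $\|\Gamma_*-\Gamma_0\|$ and $\|\mu_*-\mu_0\|$ are at most $1/(2n)$. Also $\tr\Gamma_*\le R$ and $\int\Gamma_*(t,t)\dd t\ge\|\Gamma_*\|\ge1/2$, so $\Gamma_*\in\mathcal K$.

The following notation lets us treat the two recursions at once.
\[
\begin{array}{l|cccccccc}
&\mathcal C&\theta_0&\theta_*&\theta_i&\theta_i^\circ&L_i&\Pi(\theta)&\eta_i\\\hline
\text{location}&\mathcal M&\mu_0&\mu_*&\mu_i&\mu_i&L_i^\mu&\|\theta\|_\Hs^2&0\\
\text{scatter}&\mathcal K&\Gamma_0&\Gamma_*&\Gamma_i&\Gamma_i^\circ&L_i^\Gamma&\frac23\tr\theta^{3/2}&\|\mu_i-\mu_0\|
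\end{array}
\]
In both cases, using \eqref{eq:orth} for the scatter,
\begin{equation}\label{eq:L}
L_i(\theta_i)=L_i(\theta_i^\circ),\qquad|L_i(\Delta)|\le C\ave|\Delta[\bt]|\quad\text{for every }\Delta .
\end{equation}
Let $\delta_i=\|\theta_*-\theta_i^\circ\|$, and let $\E_{i-1}$ denote expectation given the first $i-1$ subjects, which determine $\mu_i$ and $\Gamma_i$. Let $\nu$ be the law of the location $\bt$ of a uniformly chosen quadruple, and put $\|\Delta\|_\nu^2=\int|\Delta[\bt]|^2\dd\nu$.

\begin{lemma}\label{lem:norm}
For $w\in\Hs^{\otimes4}$, each of $\|w\|^2$ and $\int w^2\dd\nu$ is at most $C$ times the other plus $C\lambda\|w\|_\Hs^2$. In particular, $\|\Delta\|_\nu^2\le C(\|\Delta\|^2+\lambda\|\Delta\|_\Hs^2)$ for $\Delta$ in $\Hs$ or $\Hs\otimes\Hs$.
\end{lemma}
\begin{proof}
In the random design this follows from (B1). In the fixed design, let $N_0$ and $N_k$ be the nonnegative operators on $\Hs$ with quadratic forms $\|f\|^2$ and $\ave_{\mathcal T_k}f^2$. Their norms are at most $C$, and (F3) gives $N_0\preceq C(N_k+\lambda I)$ and $N_k\preceq C(N_0+\lambda I)$. Tensor products preserve the order of nonnegative operators. Expanding and using $\lambda\le C$,
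\[
N_0^{\otimes4}\preceq C\bigotimes_{k=1}^4(N_k+\lambda I)\preceq C\Big(\bigotimes_{k=1}^4N_k+\lambda I\Big).
\]
The reverse comparison is identical. For the last statement, take $w$ to be an entry of $\Delta[\bt]$.
\end{proof}

\begin{lemma}\label{lem:drift}
With constants $c_1,C>0$ that do not depend on $\gamma$,
\[
\E_{i-1}L_i(\theta_*-\theta_i^\circ)\ge c_1\delta_i^2-C(\lambda+\epsilon^2+\eta_i^2),\qquad
\E_{i-1}\{L_i(\theta_*-\theta_i^\circ)^2\}\le C(\delta_i^2+\lambda).
\]
\end{lemma}
\begin{proof}
The second bound follows from \eqref{eq:L}, Jensen's inequality and Lemma~\ref{lem:norm}. For the first, let $g=\mu_0-\mu_i$. Given the past and $\mathbf T_i$, each quadruple has $\widehat\be=\be+g[\bt]$ except with probability at most $4\epsilon$.

Consider the location. Each $e_k$ is symmetric, and $\Pb(|e_k|\le C)\ge\kappa^3$ by (A4). Hence, for $y$ in a bounded set,
\[
y\,\E\psi(e_k+y)=\tfrac y2\,\E\{\psi(e_k+y)-\psi(e_k-y)\}\ge cy^2 .
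\]
By Lemma~\ref{lem:norm}, it follows that
\[
\E_{i-1}L_i^\mu(g)\ge c\|g\|_\nu^2-C\epsilon\|g\|_\nu\ge c\|g\|^2-C(\lambda+\epsilon^2).
\]

For the scatter, let $\Delta=\Gamma_0-\Gamma_i^\circ$, and let $D$ be as in Theorem~\ref{thm:id} with $\Gamma=\Gamma_i^\circ$. The map $\be\mapsto v(\Gamma_i^\circ[\bt],\be)$ is bounded by $C$ and is $C$-Lipschitz. Theorem~\ref{thm:id} therefore gives
\[
\E_{i-1}L_i^\Gamma(\Delta)\ge c\int D^2\dd\nu-C(\epsilon+\|g\|_\nu)\|\Delta\|_\nu .
\]
The $\Hs$-norms of $D$, $g$ and $\Delta$ are bounded. By Lemma~\ref{lem:norm} and $\|D\|\ge\|\Delta\|$, the right side is at least
\[
c\|\Delta\|^2-C\lambda-C(\epsilon+\eta_i+\sqrt\lambda)(\|\Delta\|+\sqrt\lambda)\ge\tfrac c2\|\Delta\|^2-C(\lambda+\epsilon^2+\eta_i^2).
\]

It remains to replace $\theta_0$ by $\theta_*$. The quantity $\|\theta_*-\theta_0\|_\nu$ is at most $C/n$ in the random design, and is zero in the fixed design by interpolation. Since also $\|\theta_*-\theta_0\|\le1/n\le\lambda$, the replacement costs at most $C\lambda$.
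\end{proof}

For $\theta_i+\Delta\in\mathcal C$, let $B_i(\Delta)=\Pi(\theta_i+\Delta)-\Pi(\theta_i)-\Pi'(\theta_i)\Delta$ be the Bregman divergence of the penalty. For the location, $B_i(\Delta)=\|\Delta\|_\Hs^2$. For the scatter we need a bound in terms of a local norm, in the spirit of \citet{ALO15}.

\begin{lemma}\label{lem:breg}
In the scatter case, every symmetric $A\in\Hs\otimes\Hs$ satisfies
\[
\tr(A\Delta)\le B_i(\Delta)+\tr(\Gamma_i^{1/2}A^2)+\tfrac13\|A\|_\Hs^3 .
\]
Moreover, $B_i(\Delta)\ge c\|\Delta\|_\Hs^2$.
\end{lemma}
\begin{proof}
Replacing $A$ by $P_\V AP_\V$ preserves the left side and does not increase the right side. We may therefore work with matrices. Let $S=\Gamma_i^{1/2}$ and $H=\Gamma_i+\Delta\succeq0$. Since $\Pi'(\Gamma_i)\Delta=\tr(S\Delta)$, we have $B_i(\Delta)=\Pi(H)+\frac13\tr S^3-\tr(SH)$. Young's inequality for traces gives
\[
\tr\{H(S+A)\}\le\tr\{H(S+A)_+\}\le\Pi(H)+\tfrac13\tr(S+A)_+^3 .
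\]
Since $S\succeq0$, monotonicity of eigenvalues gives $\tr(S+A)_-^3\le\tr A_-^3$. Consequently,
\[
\tr(S+A)_+^3\le\tr(S+A)^3+\tr A_-^3=\tr S^3+3\tr(\Gamma_iA)+3\tr(SA^2)+\tr A_+^3 .
\]
Combining the displays with $\tr A_+^3\le\|A\|_\Hs^3$ proves the first claim. For the second, take $A=s\Delta$ with a small constant $s$, and use $S\preceq\sqrt R\,I$ and $\|\Delta\|_\Hs\le2R$.
\end{proof}

Let $\ell_i(\theta)=\gamma\|\theta-\theta_i^\circ\|^2-L_i(\theta)$ and $F_i=\sum_{l\le i}l\,\ell_l+n^2\lambda\Pi$, so that $\theta_{i+1}$ minimises $F_i$ over $\mathcal C$. The next lemma controls $W_i=F_i(\theta_i)-F_i(\theta_{i+1})$, the effect of a single subject. Its proof uses only the distribution of the sampling points and allows arbitrary measured values, as in online learning with random inputs and adversarial labels \citep{RST11}.

\begin{lemma}\label{lem:stab}
For $1\le i\le n$, we have $0\le W_i\le Cn$ and $\E_{i-1}W_i\le Cn\lambda$.
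\end{lemma}
\begin{proof}
With $\Delta=\theta_{i+1}-\theta_i$,
\[
-W_i=F_{i-1}'(\theta_i)\Delta+i\,\ell_i'(\theta_i)\Delta+\tfrac12\gamma i(i+1)\|\Delta\|^2+n^2\lambda B_i(\Delta).
\]
The first term is nonnegative by optimality of $\theta_i$. Put $p_i(\Delta)=\frac12\gamma i^2\|\Delta\|^2+n^2\lambda B_i(\Delta)$. By \eqref{eq:L},
\begin{equation}\label{eq:W}
W_i\le\sup_\Delta\big\{Ci\ave|\Delta[\bt]|+Ci\|\Delta\|-p_i(\Delta)\big\},
\end{equation}
where all suprema run over $\mathcal C-\theta_i$. This gives $W_i\le Cn$.

In the fixed design, Lemma~\ref{lem:norm} gives $\ave|\Delta[\bt]|\le C(\|\Delta\|+\sqrt\lambda\|\Delta\|_\Hs)$, while $p_i(\Delta)\ge ci^2(\|\Delta\|^2+\lambda\|\Delta\|_\Hs^2)$ by Lemma~\ref{lem:breg}. Hence $W_i\le C\le Cn\lambda$. The rest of the proof concerns the random design and is conditional on the past.

\emph{Step 1: symmetrisation.} Let $q=\lfloor m/4\rfloor$. The average in \eqref{eq:W} is bounded by the sum of four averages of the form $q^{-1}\sum_{l\le q}|\Delta(x_l)|$. In each, the $x_l$ are i.i.d.\ points (location) or pairs of points (scatter) with bounded density, so $\E|\Delta(x_l)|\le C\|\Delta\|$. Centre these averages and allot one fifth of $p_i$ to each. The remaining fifth absorbs the terms $Ci\|\Delta\|$ at a cost $C$. Symmetrisation with independent random signs $\omega_l$ then gives
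\begin{equation}\label{eq:rad}
\E_{i-1}W_i\le C+C\,\E\sup_\Delta\{C_1i\,\mathcal R(\Delta)-p_i(\Delta)\},\qquad\mathcal R(\Delta)=\frac1q\sum_{l=1}^q\omega_l\Delta(x_l).
\end{equation}
Here the absolute values were removed one sign at a time, as in \citet{MZ03}, by the following inequality for bounded functions $G,w$ on any set:
\[
\sup(G+|w|)+\sup(G-|w|)\le\sup_{y,y'}\{G(y)+G(y')+|w(y)-w(y')|\}=\sup(G+w)+\sup(G-w).
\]
In the scatter case $\Delta$ is symmetric, so we may define $\mathcal R$ on general kernels by first symmetrising them. In both cases,
\begin{equation}\label{eq:white}
\E\,\mathcal R(w)^2\le C\|w\|^2/q .
\end{equation}
Put $K=\lambda^{-1/(2\alpha)}$. The choice of $\lambda$ and the bound $m\le7q$ imply
\begin{equation}\label{eq:K}
1/2\le K\le n,\qquad K/q\le7n\lambda .
\end{equation}

\emph{Step 2: location.} Expand $\Delta$ in the basis (F1) and split the expansion at $K$. By the Cauchy--Schwarz inequality, the supremum in \eqref{eq:rad} is at most
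\[
C\sum_{j\le K}\mathcal R(\phi_j)^2+C\lambda^{-1}\sum_{j>K}\mathcal R(\phi_j)^2/\sigma_j .
\]
Its expectation is at most $CK/q\le Cn\lambda$.

\emph{Step 3: scatter.} Let $\beta=1/(4\alpha)$ and $\Lambda=\{(j,k):jk\min(j,k)^\beta\le K\}$. This set has at most $2K\sum_jj^{-1-\beta}\le CK$ elements. Put $\mathcal R_{jk}=\mathcal R(\phi_j\otimes\phi_k)$. Let $A$ be the symmetric operator whose matrix in the $\Hs$-orthonormal basis $\{\phi_j/\sqrt{\sigma_j}\}$ has entries $\mathcal R_{jk}/\sqrt{\sigma_j\sigma_k}$ outside $\Lambda$ and zeros on $\Lambda$. Then
\[
\mathcal R(\Delta)=\sum_\Lambda\mathcal R_{jk}\langle\Delta,\phi_j\otimes\phi_k\rangle+\tr(A\Delta).
\]
Use the Cauchy--Schwarz inequality on the first part, and apply Lemma~\ref{lem:breg} to $C_1iA/(n^2\lambda)$ for the second. The supremum in \eqref{eq:rad} is then at most
\begin{equation}\label{eq:three}
C\sum_\Lambda\mathcal R_{jk}^2+\frac C\lambda\tr(\Gamma_i^{1/2}A^2)+\frac C{n\lambda^2}\|A\|_\Hs^3 .
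\end{equation}
By \eqref{eq:white}, the first term has expectation at most $CK/q\le Cn\lambda$.

For the second term, apply \eqref{eq:white} to each coordinate of $Aw$, where $w\in\ell_2$. This gives
\[
\E|Aw|^2\le\frac Cq\sum_jd_jw_j^2,\qquad d_j=\sum_{k:(j,k)\notin\Lambda}(\sigma_j\sigma_k)^{-1},
\]
that is, $\E A^2\preceq(C/q)\operatorname{diag}(d_j)$. Outside $\Lambda$ we have $k>Kj^{-1-\beta}$. Since $\sum_{k>y}k^{-2\alpha}\le Cy^{1-2\alpha}$ for every $y>0$,
\[
d_j\le Cj^{-2\alpha}(Kj^{-1-\beta})^{1-2\alpha}=C\lambda Kj^{-1/2-\beta}.
\]
This sequence is square summable, so
\[
\E\tr(\Gamma_i^{1/2}A^2)\le\frac Cq(\tr\Gamma_i)^{1/2}\Big(\sum_jd_j^2\Big)^{1/2}\le\frac{C\lambda K}q .
\]
Thus the second term of \eqref{eq:three} also has expectation at most $CK/q\le Cn\lambda$.

For the third term, write $A=q^{-1}\sum_l\omega_lA_l$, where $A_l$ depends only on $x_l$. Let $a=\min(2\alpha,13/12)>1$. Outside $\Lambda$ we have $(jk)^{1+\beta/2}>K$, and
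\[
\frac{2\alpha-a}{1+\beta/2}\ge2\alpha-a-\alpha\beta\ge2\alpha-\frac43 .
\]
Hence $(jk)^{-2\alpha}\le C\lambda K^{4/3}(jk)^{-a}$ outside $\Lambda$, and \eqref{eq:chris} gives $\|A_l\|_\Hs^2\le C\lambda K^{4/3}$. Expanding the fourth power shows that $\E\|A\|_\Hs^4\le C(\lambda K^{4/3}/q)^2$. By Jensen's inequality and \eqref{eq:K},
\[
\E\|A\|_\Hs^3\le C(n\lambda^2K^{1/3})^{3/2}\le Cn^2\lambda^3 .
\]
So the third term of \eqref{eq:three} has expectation at most $Cn\lambda$. Since $n\lambda\ge1$, the lemma follows from \eqref{eq:rad}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fixed} and~\ref{thm:random}]
Telescoping, together with $F_0\ge0$ and $F_n(\theta_{n+1})\le F_n(\theta_*)$, gives
\[
\sum_{i=1}^nW_i=\sum_{i=1}^ni\,\ell_i(\theta_i)+F_0(\theta_1)-F_n(\theta_{n+1})\ge\sum_{i=1}^ni\{\ell_i(\theta_i)-\ell_i(\theta_*)\}-n^2\lambda\Pi(\theta_*).
\]
By \eqref{eq:L}, $\ell_i(\theta_i)-\ell_i(\theta_*)\ge L_i(\theta_*-\theta_i^\circ)-\gamma\delta_i^2$. Also $\Pi(\theta_*)\le C$. Hence $U_i=W_i-iL_i(\theta_*-\theta_i^\circ)$ satisfies
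\begin{equation}\label{eq:path}
\sum_iU_i\ge-\gamma\sum_ii\delta_i^2-Cn^2\lambda .
\end{equation}
We have $|U_i|\le Cn$. Let $s=s_0/n$ with a small constant $s_0$, so that $|sU_i|\le1$. Since $e^y\le1+y+y^2$ for $|y|\le1$, the process $\exp[s\sum_{l\le i}\{U_l-\E_{l-1}(U_l+sU_l^2)\}]$ is a supermartingale. By Markov's inequality, with probability at least $1-e^{-x}$,
\begin{equation}\label{eq:mart}
\sum_iU_i\le\sum_i\E_{i-1}(U_i+sU_i^2)+nx/s_0 .
\end{equation}
Now $sU_i^2\le CW_i+2s_0iL_i(\theta_*-\theta_i^\circ)^2$. For $s_0$ small enough, Lemmas~\ref{lem:drift} and~\ref{lem:stab} therefore give
\[
\E_{i-1}(U_i+sU_i^2)\le-\tfrac12c_1i\delta_i^2+Cn(\lambda+\epsilon^2)+Ci\eta_i^2 .
\]
Take $\gamma_0=c_1/4$. Combining this bound with \eqref{eq:path} and \eqref{eq:mart},
\[
\sum_ii\delta_i^2\le Cn^2(\lambda+\epsilon^2+x/n)+C\sum_ii\eta_i^2 .
\]
Since $\|\theta_*-\theta_0\|\le1/n$, the same bound holds for $\sum_ii\|\theta_i^\circ-\theta_0\|^2$. Apply it first to the location, where $\eta_i=0$. The result bounds $\sum_ii\eta_i^2$ in the application to the scatter. A union bound and convexity of the squared norm complete the proof.
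\end{proof}

We use Le Cam's and Fano's methods in the following form \citep[Chapter 2]{T09}. If two parameters are $\delta$ apart and their data laws are at total variation distance at most $1/2$, the minimax squared risk is at least $c\delta^2$. The same holds if $2^k$ parameters, $k\ge4$, are pairwise $\delta$ apart and have pairwise Kullback--Leibler divergences at most $(k\log2)/4$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The upper bound follows by integrating the tail bounds. For the lower bound, let $\mu_0=0$, let the errors and $\xi,\xi'$ be independent standard normal variables, and treat the terms of $\lambda+\epsilon^2$ separately.

Fix a smooth $w$ with $\int w=0$ and $\|w\|=1$. For small $s\ge0$, let $f_s=\cos s+w\sin s$, $f_s^\perp=-\sin s+w\cos s$ and $X=2\xi f_s+\xi'f_s^\perp$. The normalised scatters for $s$ and $0$ differ by $3(f_s\otimes f_s-f_0\otimes f_0)/\sqrt{17}$, which has norm at least $cs$. The coefficients of $X$ on $(1,w)$ are bivariate normal. The two laws of $X$ thus have divergence at most $Cs^2$ and total variation distance at most $Cs$.

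Taking $s=cn^{-1/2}$ gives the term $n^{-1}$. With $s=c\epsilon$, the two fields can be coupled, independently of the sampling points and errors, to agree with probability at least $1-\epsilon$. The clean data under $s$ are then a corruption of the data under $0$ that satisfies (A5). This gives the term $\epsilon^2$, by the argument of \citet{CGR18}.

For the remaining terms take $X=\xi(1+g)$, where $\int g=0$ and $\|g\|_\Hs$ is at most a small constant, so that $\sup|g|\le1/2$. Its scatter is $\Gamma_g=(1+g)\otimes(1+g)/(1+\|g\|^2)$, and
\[
\|\Gamma_g-\Gamma_{g'}\|^2=2\,\frac{\|g-g'\|^2+\|g\|^2\|g'\|^2-\langle g,g'\rangle^2}{(1+\|g\|^2)(1+\|g'\|^2)}\ge\|g-g'\|^2 .
\]
In the fixed design, the cone condition provides a ball of radius $ch$ in $\I$ that contains no sampling point. A rescaled smooth bump of mean zero in this ball is an admissible $g$ with $\|g\|\ge ch^r$. It produces the same data as $g=0$, which gives the term $h^{2r}$.

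In the random design, let $k=\lceil(nm)^{1/(2\alpha+1)}\rceil+3$ and $\delta=c_2k^{-\alpha}$. The mean-zero elements of the span of $\phi_1,\dots,\phi_{k+1}$ form a space of dimension at least $k$. Its $L_2$ ball of radius $\delta$ contains $2^k$ points that are pairwise $\delta/2$ apart, and by (F1) they are admissible for small $c_2$. Revealing each subject's $\xi$ can only increase divergences, so these are at most $nm\|g-g'\|^2/(2\kappa)\le2c_2^2k/\kappa$. Fano's method gives the term $\delta^2\ge c(nm)^{-2r/(2r+d)}$.

All these fields lie in the stated subclass. Within each family, the difference of two scatters is a fixed multiple of $u_1\otimes u_1-u_1'\otimes u_1'$, whose norm is at most $2\min_\pm\|u_1\pm u_1'\|$. The bounds therefore hold for $u_1$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Parts (a) and (b) use a common construction. Given $Z$, let $X$ be centred Gaussian with covariance $\Sigma_Z$, a nonnegative multiple of $\Gamma_0$ with $\Sigma_Z(t,t)\le v_0$ for a constant $v_0$. The error at $t$ is $N(0,v_0-\Sigma_Z(t,t))$. With probability $1-p_Z(t)$ an independent $N(0,L^2)$ variable is added to it, and we call the measurement masked. Given $Z$, each unmasked measurement has marginal law $N(0,v_0)$. Assumptions (A2) and (A3) hold.

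Consider the reduced experiment in which masked values are replaced by a symbol. Filling in each symbol by an independent $N(0,L^2)$ variable reproduces the law of the real data up to total variation $nm\sqrt{v_0}/L$. As $L$ is arbitrary, it suffices to compare reduced experiments.

(a) For $m=2$, the reduced law at sampling points $(s,t)$ is determined by $\E p_Z(s)$, $\E p_Z(t)$ and the measure
\begin{equation}\label{eq:pair}
\E\big[p_Z(s)p_Z(t)\mathbf 1\{\Sigma_Z(s,t)\in\cdot\,\}\big].
\end{equation}
Let $v_0=1$, take a nonconstant affine function $\chi:\I\to[1/2,1]$, and put
\[
(f_0,g_0,k_0)=(\chi,\,1,\,1/2),\qquad(f_1,g_1,k_1)=(1/2,\,1/(2\chi),\,\chi),\qquad\varphi_u=f_ug_uk_u .
\]
With $U,U'$ independent and uniform on $(0,1)$, define model $u\in\{0,1\}$ by
\[
(\Sigma_Z,p_Z)=\begin{cases}
(UU'\,k_u\otimes k_u,\ k_u\mathbf 1\{U\le f_u,\,U'\le g_u\})&\text{with probability }1/6,\\
(0,\ \varphi_u)&\text{with probability }1/6,\\
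(0,\ \varphi_{1-u}/2)&\text{with probability }2/3.
\end{cases}
\]
In both models $\E p_Z=(\varphi_0+\varphi_1)/3$. In both, the last two components contribute to \eqref{eq:pair} an atom at zero of mass $\{\varphi_0(s)\varphi_0(t)+\varphi_1(s)\varphi_1(t)\}/6$.

For the first component, suppose that $\chi(s)\le\chi(t)$. Both indicators equal one exactly when $U\le f_u(s)$ and $U'\le g_u(t)$. The contribution to \eqref{eq:pair} is therefore $y/6$ times the law of $yUU'$, where
\[
y=f_u(s)k_u(s)\,g_u(t)k_u(t)=\chi(s)/4
\]
in both models. The reduced experiments thus coincide. The scatters $1\otimes1$ and $\chi\otimes\chi/\|\chi\|^2$ are distinct and have diagonals at least $1/4$. The first component with $U,U'\in[1/4,1/2]$ verifies (A4), uniformly in $L$. This proves (a).

(b) Partition $\I$ into two regions, and let $w_1,w_2$ be smooth functions of unit norm supported in the first and second region. A type $z=(p_1,p_2,s_1,s_2)$, with $s_1,s_2\in[1/2,2]$, specifies $\Sigma_z=s_1w_1\otimes w_1+s_2w_2\otimes w_2$ and $p_z=p_k$ on region $k$. Take $v_0=2\max_k\sup|w_k|^2$.

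The law of the unmasked values depends on $s_k$ only if at least two of them lie in region $k$. Expanding the masking probabilities, the reduced law of one subject is therefore
\[
\mathsf P_z=\sum_{a+b\le3}p_1^ap_2^b\,\mathsf N_{ab}.
\]
Here the signed measures $\mathsf N_{ab}$ have total variation at most $C$, depend on $s_1$ only if $a\ge2$, and depend on $s_2$ only if $b\ge2$. Let $z'$ be any type with the same $(p_1,s_1)$ as $z$ and with $p_2=0$. Let $z''$ be any type with the same $(p_2,s_2)$ and with $p_1=0$. Then
\[
\mathsf P_z-\mathsf P_{z'}-\mathsf P_{z''}=\mathsf I_z-\mathsf N_{00},\qquad\mathsf I_z=p_1p_2\{\mathsf N_{11}+p_1\mathsf N_{21}(s_1)+p_2\mathsf N_{12}(s_2)\}.
\]

Fix an integer $N\ge1$, and put $\varrho=2^{1/(N+1)}$ and $y_j=2^{-1-2^j}$, so that $y_{j+1}=2y_j^2$. Consider the path with vertices $-N,\dots,N$. Assign even vertices to region 1 and odd vertices to region 2, and give vertex $l$ the value $\varrho^l$. For $0\le j<N$, each of the two edges from $\pm j$ to $\pm(j+1)$ is said to have level $j$. It defines a type in which $s_1,s_2$ are the values of its endpoints, the region of $\pm j$ has $p=1$, and the other region has $p=y_j$. Give this type weight $2^{-j}$.

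Let $\pi_0$ consist of the edges $\{l,l+1\}$ with $l$ even, and $\pi_1$ of those with $l$ odd. Each contains one edge of every level, so their total weights are equal and lie in $[1,2)$. Normalise both to probability measures. The ratio $s_2/s_1$ is $\varrho$ under $\pi_0$ and $1/\varrho$ under $\pi_1$.

Model $u$ is the equal mixture of a type $z\sim\pi_u$, a type $z'$ with $z\sim\pi_{1-u}$, and a type $z''$ with $z\sim\pi_{1-u}$. In $z'$ and $z''$ we choose the free value so that $s_2/s_1$ is the ratio belonging to $\pi_u$. All values remain in $[1/2,2]$. Each model then has a single normalised scatter, and the two scatters are at least $c/N$ apart. The edge of level zero has probability at least $1/6$ and $p_1,p_2\ge1/4$, so (A4) holds uniformly in $N$ and $L$.

The reduced laws of one subject differ by $\frac13\int\mathsf I_z\dd(\pi_0-\pi_1)$. Write $\mathsf N(l)$ for $\mathsf N_{21}(\varrho^l)$ if $l$ is even, and for $\mathsf N_{12}(\varrho^l)$ if $l$ is odd. Up to a common factor, an edge of level $j$ contributes
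\[
2^{-j}y_j\,\mathsf N_{11}+2^{-j}y_j\,\mathsf N(\pm j)+2^{-j-1}y_{j+1}\,\mathsf N(\pm(j+1)),
\]
with a sign that alternates along the path. The terms in $\mathsf N_{11}$ cancel between the two edges of each level. The terms in $\mathsf N(l)$ cancel at every interior vertex. Only the two endpoints remain, so the total variation distance is at most $C2^{-2^N}$. For $n$ subjects it is at most $Cn2^{-2^N}$, which is below $1/4$ for some $N\le C\log\log n$. This proves (b).

(c) Label the three sampling points $t_1,t_3,t_4$. Sum over these points in $L_i^\mu$, and keep in \eqref{eq:score} only the pair $(u,\mathbf JM^\top u)$ with $u=(1,0)^\top$. This term involves neither $t_2$ nor $e_2$. By \eqref{eq:link}, the first inequality of Theorem~\ref{thm:id} holds with
\[
D(\bt)=\Gamma_0(t_1,t_3)\Gamma(t_1,t_4)-\Gamma_0(t_1,t_4)\Gamma(t_1,t_3).
\]
The proof of Theorem~\ref{thm:random} applies with $q=1$ once we show that $\|D\|\ge c\|\Gamma-\Gamma_0\|$.

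By (A1) and equicontinuity, there is a constant $\delta>0$ such that $\Gamma_0(s,t)\ge\kappa/2$ whenever $|s-t|\le\delta$. By the cone condition, $\|\Gamma_0(s,\cdot)\|\ge c$ for all $s$. Put $a(s)=\langle\Gamma(s,\cdot),\Gamma_0(s,\cdot)\rangle/\|\Gamma_0(s,\cdot)\|^2$. Then
\begin{equation}\label{eq:row}
\|D\|^2=2\int\|\Gamma_0(s,\cdot)\|^2\,\|\Gamma(s,\cdot)-a(s)\Gamma_0(s,\cdot)\|^2\dd s\ge c\iint\{\Gamma(s,t)-a(s)\Gamma_0(s,t)\}^2\dd s\dd t .
\end{equation}
Since both kernels are symmetric, it follows that $\iint_{|s-t|\le\delta}\{a(s)-a(t)\}^2\dd s\dd t\le C\|D\|^2$.

Cover $\I$ by finitely many open subsets of diameter at most $\delta$. On each, $a$ is within $C\|D\|$ of its mean in $L_2$, so the means on overlapping sets differ by at most $C\|D\|$. As $\I$ is connected, $\|a-\bar a\|\le C\|D\|$ for some number $\bar a$. With \eqref{eq:row}, this gives $\|\Gamma-\bar a\Gamma_0\|\le C\|D\|$. Finally,
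\[
\|\Gamma-\bar a\Gamma_0\|^2\ge1-\langle\Gamma,\Gamma_0\rangle^2\ge\tfrac12\|\Gamma-\Gamma_0\|^2 ,
\]
as required. Optimality follows from the lower bound in Theorem~\ref{thm:lower}.
\end{proof}

\end{document}
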